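# Rigidity of Eigen-Structure in Complex-Valued Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Linear mappings of the complex coordinate are known to preserve the eigenvalues, eigenfunctions and eigen-trajectories of a one-dimensional quantum system. We prove a strong local converse. Suppose that a homeomorphism, defined on an arbitrarily small domain, carries the motions in two states of one system to the motions in two states of another. For polynomial potentials, the mapping must then be linear or antilinear, and it identifies the two Hamiltonians together with all their states. The only exceptions are six explicit pairs of oscillator states, each of which does admit a nonlinear mapping. One state is never sufficient. The result extends to entire potentials under a condition on the nodes. As an application, we determine exactly which polynomial systems of degree at least three share their motions with a Hermitian or a PT-symmetric system. Almost none do, so the distinction between these classes survives in the complex domain.

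**Keywords:** Complex Hamiltonian; Complex Bohmian mechanics; PT symmetry; Rigidity

## 1. Introduction

The discovery of real spectra in PT-symmetric Hamiltonians [1] raised the question of when a non-Hermitian system is a Hermitian one in disguise. The quantum Hamilton-Jacobi formalism [2] gives this question a dynamical form. Each stationary state defines a velocity field on the complex plane [3,4], and two systems can be compared through their trajectories.

Yang and Han [5] showed that a mapping $x\mapsto ax+b$, accompanied by a change of mass and a shift of energy, preserves eigenfunctions, eigenvalues and eigen-trajectories. From deformations of the harmonic oscillator, they concluded that Hermitian, PT-symmetric and non-PT-symmetric systems cannot be told apart in the complex domain. Their result is a sufficient condition. It does not decide whether other mappings preserve the motion, or whether a given system can be mapped to a Hermitian one.

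Related work has described the flow near nodes and stagnation points [6,7], and has shown that classically equivalent Hamiltonians can have different Bohmian trajectories [8]. On the spectral side, Shin [9] proved that the asymptotics of the spectrum determine a polynomial potential with given leading term up to translation, under a coprimality condition on the boundary sectors. Yet quite different potentials can be isospectral [10,11], and single states of different systems can be related by nonlinear changes of coordinate [12]. To our knowledge, no converse to the result of [5] has been given.

This paper shows that the linear mappings of [5] and their mirror images are the only possibilities, apart from a short list of exceptions in the polynomial case. The motions need to agree in only two states and on only a small domain. The mapping is not assumed to be differentiable, and no relation between the energies or masses is assumed.

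Two ingredients have earlier roots. The identity (2.4) below underlies the construction of potentials with two known levels [13,14]. The principle that a topological conjugacy of sufficiently noncommutative holomorphic dynamics is holomorphic or antiholomorphic is familiar from [15,16], and the computation in Section 5 is a direct proof of an instance of Lie's theory of planar vector fields [17]. The main new step is to show that a mapping obeys a linear differential equation whose solution is fixed by a single node.

Section 2 introduces the motion and states the result. Section 3 uses the harmonic oscillator to exhibit the exceptions. Conformal mappings are treated in Section 4 and continuous mappings in Section 5. Section 6 classifies polynomial systems, and Section 7 concludes.

## 2. Quantum Motion in a Pair of States

With $\hbar=1$, consider

$$H=-\frac1{2m}\frac{d^2}{dx^2}+V(x),\qquad m\in\mathbb C\setminus\{0\},\tag{2.1}$$

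where $V$ is a non-constant entire function. A *state* is any nonzero solution of $H\psi=E\psi$ with $E\in\mathbb C$. This covers the eigenstates of every boundary condition. The motion in a state is

$$\dot x=v(x)=-\frac{\mathrm i}{m}\,u(x),\qquad u=\psi'/\psi .\tag{2.2}$$

Quantities of a second system carry a tilde. A mapping $h$ *carries the motion* in $\psi$ to that in $\tilde\psi$ if, away from the nodes of both, $h(x(t))$ solves $\dot y=\tilde v(y)$ whenever $x(t)$ solves Eq. (2.2) in the domain of $h$.

Replacing $x$ by $\sqrt m\,x$ makes the mass equal to one. We do this for both systems in all derivations. The Schrödinger equation then reads

$$u'+u^2=2(V-E).\tag{2.3}$$

A node $x_0$ is a simple zero of $\psi$ with $\psi''(x_0)=0$, so that $u=(x-x_0)^{-1}+O(x-x_0)$.

A *pair* consists of two linearly independent states $\psi_1,\psi_2$ of $H$. Put $D=u_2-u_1$ and $S=u_2+u_1$. Subtracting the two equations (2.3) gives

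$$D'+SD=\delta,\qquad \delta=2(E_1-E_2).\tag{2.4}$$

It follows that *every zero of $D$ is simple*. Indeed, $S$ has at most a simple pole at any point $x_1$, with residue $\nu\in\{0,1,2\}$. If $D\sim C(x-x_1)^n$ with $n\ge2$, the left side of Eq. (2.4) behaves like $(n+\nu)C(x-x_1)^{n-1}$ and is not constant.

Let $\Gamma$ be the group of mappings $\sigma(x)=\pm x+b$ such that $\psi_j\circ\sigma\propto\psi_j$ for both $j$, or equivalently $u_j\circ\sigma=\sigma'u_j$. By Eq. (2.3), $\Gamma$ preserves $V$. Its translations therefore form a trivial or infinite cyclic group. There are four possibilities for $\Gamma$, and its orbits are the level sets of one of

$$\xi=x,\qquad (x-x_*)^2,\qquad e^{\kappa x},\qquad \cosh\kappa(x-x_*).\tag{2.5}$$

In each case $\xi'^2=B(\xi)$, where $B$ is a polynomial of degree at most two. The zeros of $\xi'$ are the fixed points of the reflections in $\Gamma$, which we call *centers*. If $V$ has no nonzero complex period, only the first two cases occur and there is at most one center.

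A node of exactly one state of the pair is *unshared*. An unshared node that is not a center is *ordinary*. The result to be proved is the following.

**Rigidity theorem.** *Let $V$ and $\tilde V$ be non-constant entire functions, and let $\psi_1,\psi_2$ be a pair of states of $H$. Assume one of the following:*

*(a) neither potential is periodic, and the pair has an ordinary node;*

*(b) the pair has three ordinary nodes in different orbits of $\Gamma$.*

*Let $h$ be a homeomorphism between two plane domains that carries the motions in $\psi_1,\psi_2$ to those in states $\tilde\psi_1,\tilde\psi_2$ of $\tilde H$. Then, for some constants $a\ne0$, $b$ and $c$, either*

$$h=ax+b,\quad \tilde ma^2=m,\quad \tilde V\circ h=V+c,\quad \tilde\psi_j\circ h\propto\psi_j,\quad \tilde E_j=E_j+c,\tag{2.6}$$

*or*

$$h=a\bar x+b,\quad \tilde ma^2=-\bar m,\quad \tilde V\circ h=-\overline V+c,\quad \tilde\psi_j\circ h\propto\overline{\psi_j},\quad \tilde E_j=-\bar E_j+c.\tag{2.7}$$

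*In either case, $h$ carries the motion in every state of $H$ to that in a state of $\tilde H$, throughout the plane.*

For Eq. (2.6), the last sentence is the result of [5]. For Eq. (2.7), define the *mirror image* of $H$ to have mass $-\bar m$ and potential $-\overline{V(\bar x)}$. Conjugating Eqs. (2.1) and (2.2) shows that it has the states $\overline{\psi(\bar x)}$, the energies $-\bar E$ and the trajectories $\overline{x(t)}$. Equation (2.7) is the mirror image followed by a linear mapping.

## 3. Nonlinear Mappings of a Harmonic Oscillator

We first examine what cannot be expected. Near a point where $v\neq0,\infty$, the coordinate $\int dx/v$ turns Eq. (2.2) into uniform translation. Any state of any system is therefore locally related to any other by a conformal mapping, and at least two states are needed.

The timing of the motion is needed as well. Two transverse families of curves can always be taken locally as coordinate lines, so their shapes alone impose no condition on the two systems.

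Even two timed motions can fail to be rigid. Take $V=\omega^2x^2/2$ with complex $\omega\neq0$, and put $z=\sqrt\omega\,x$. The four *elementary states*

$$\phi_0=e^{-z^2/2},\qquad \phi_1=ze^{-z^2/2},\qquad \chi_0=e^{z^2/2},\qquad \chi_1=ze^{z^2/2}\tag{3.1}$$

have energies $\omega/2$, $3\omega/2$, $-\omega/2$ and $-3\omega/2$. In the variable $w=z^2$, their equations of motion are, respectively,

$$\dot w=2\mathrm i\omega w,\qquad \dot w=2\mathrm i\omega(w-1),\qquad \dot w=-2\mathrm i\omega w,\qquad \dot w=-2\mathrm i\omega(w+1).\tag{3.2}$$

Substitution into Eq. (3.2) verifies the following table.

| Pair | Mapping $\tilde w$ | Image pair |
|---|---|---|
| $\phi_0,\phi_1$ | $1-w$ | $\phi_1,\phi_0$ |
| $\chi_0,\chi_1$ | $-1-w$ | $\chi_1,\chi_0$ |
| $\phi_0,\chi_0$ | $1/w$ | $\chi_0,\phi_0$ |
| $\phi_0,\chi_1$ | $w+1$ | $\phi_1,\chi_0$ |
| $\phi_1,\chi_0$ | $w-1$ | $\phi_0,\chi_1$ |
| $\phi_1,\chi_1$ | $(w-1)/2$ | $\phi_0,\chi_1$ |

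Each mapping $\tilde z=\sqrt{\tilde w}$ is nonlinear in $z$. For instance, $\tilde z=\sqrt{1-z^2}$ exchanges the motions in the ground state and the first excited state.

These six pairs have no node other than the center $z=0$. Section 6 shows that they are the only exceptions among all polynomial potentials.

## 4. Conformal Mappings of Eigen-Trajectories

Fix constants $\lambda_1,\lambda_2>0$. We call a local conformal mapping $f$ a *link* between two pairs if

$$\tilde u_j\circ f=\lambda_jf'u_j,\qquad j=1,2.\tag{4.1}$$

With unit weights $\lambda_1=\lambda_2=1$, this says that $f$ carries the two motions. General weights let us also treat mappings that preserve only the shapes of trajectories.

The inverse of a link is a link with weights $1/\lambda_j$. Since $u_j$ and $\tilde u_j$ are meromorphic on $\mathbb C$, Eq. (4.1) persists under analytic continuation of $f$. Throughout this section we suppose that a link exists and that the first pair has an ordinary node.

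**(A) A linear equation for the mapping**

Put $g=1/f'^2$, so that $f''/f'=-g'/(2g)$. Differentiating Eq. (4.1) and using Eq. (2.3) for the second system gives

$$2(\tilde V\circ f-\tilde E_j)=\lambda_ju_j'-\frac{\lambda_ju_j\,g'}{2g}+\frac{\lambda_j^2u_j^2}{g}.\tag{4.2}$$

Write $D_\lambda=\lambda_2u_2-\lambda_1u_1$ and $S_\lambda=\lambda_2u_2+\lambda_1u_1$. Subtracting the two equations (4.2) eliminates $\tilde V$:

$$\tfrac12D_\lambda\,g'+(\tilde\delta-D_\lambda')\,g=S_\lambda D_\lambda .\tag{4.3}$$

This equation is linear in $g$, and the second system enters only through the number $\tilde\delta$.

Conversely, any nonvanishing local solution $g$ defines $f$, then $\tilde u_j$ by Eq. (4.1), and then a local potential by Eq. (4.2). For unit weights and $\tilde\delta=\delta$, Eq. (2.4) shows that the solutions are

$$g=1+\frac{C}{(\psi_1\psi_2)^2}.\tag{4.4}$$

Nonlinear links thus exist in abundance if $\tilde V$ is only required to be defined locally. Rigidity comes from the requirement that it be entire.

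**(B) Behavior at a node**

Let $x_0$ be an ordinary node, say of $\psi_1$. Put $\zeta=x-x_0$ and $\mu=\lambda_2u_2(x_0)/\lambda_1$. Then

$$D_\lambda=-\frac{\lambda_1}{\zeta}\left(1-\mu\zeta+O(\zeta^2)\right),\qquad S_\lambda=\frac{\lambda_1}{\zeta}\left(1+\mu\zeta+O(\zeta^2)\right).$$

Near $x_0$, the general solution of Eq. (4.3) is

$$g=K\left(C+2\int_{x_0}^x\frac{S_\lambda}{K}\,dx\right),\qquad K=D_\lambda^2\exp\left(-2\tilde\delta\int_{x_0}^x\frac{dx}{D_\lambda}\right).\tag{4.5}$$

Here $K=\lambda_1^2\zeta^{-2}(1-2\mu\zeta+O(\zeta^2))$ and $2\int S_\lambda/K=\lambda_1^{-1}\zeta^2(1+2\mu\zeta+O(\zeta^2))$. Every solution with $C\neq0$ therefore has a double pole. The solution with $C=0$ is holomorphic and satisfies

$$g=\lambda_1+O(\zeta^2).\tag{4.6}$$

Now let $\iota$ be a link with unit weights from the pair to itself, with $\iota(x_0)=x_0$. The function $1/\iota'^2$ has the form (4.4) and is holomorphic at $x_0$, so it equals one. Hence $\iota$ is either the identity or the reflection about $x_0$. The reflection would belong to $\Gamma$ and make $x_0$ a center. We have proved:

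(N) *The only link with unit weights from a pair to itself that fixes an ordinary node is the identity.*

**(C) Continuation to the whole plane**

Let $Z$ be the discrete set formed by the nodes of the pair and the zeros of $D_\lambda$. Equation (4.3) is regular outside $Z$. The function $g$ of a link therefore continues along any path in $\mathbb C\setminus Z$ to a punctured neighborhood of $x_0$. After a small deformation, the path avoids the zeros of $g$, and $f=\int g^{-1/2}dx$ continues along it as a link.

Suppose that the continued $g$ has $C\ne0$ in Eq. (4.5). Then $f$ is holomorphic at $x_0$ and $f'$ has a simple zero there. There is consequently a conformal involution $\iota\neq\mathrm{id}$ fixing $x_0$, with $f\circ\iota=f$. Evaluating Eq. (4.1) at $x$ and at $\iota(x)$ gives $u_j\circ\iota=\iota'u_j$, which contradicts (N).

Thus $C=0$ for every path and every link. It follows that $g$ is single-valued on $\mathbb C\setminus Z$, and that it is the same for all links between the given pairs with the given weights. Moreover, $f$ continues to a link at $x_0$, and Eq. (4.6) gives

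$$f'(x_0)^2=1/\lambda_1,\qquad f''(x_0)=0.\tag{4.7}$$

Let $\Omega$ be $\mathbb C\setminus Z$ with the zeros of $g$ removed. It is a domain with countable complement, and links continue along all paths in it. Two links at the same point have the same $g$, so $f_2=\pm f_1+b$. By Eq. (4.1), the mapping $y\mapsto\pm y+b$ belongs to $\tilde\Gamma$. Hence $\tilde\xi\circ f$ is a single-valued function on $\Omega$, independent of the link.

For $\sigma\in\Gamma$, the mapping $f\circ\sigma$ is again a link. Therefore $g$, $\Omega$ and $\tilde\xi\circ f$ are invariant under $\Gamma$, and

$$\tilde\xi\circ f=F\circ\xi\tag{4.8}$$

with $F$ holomorphic and non-constant on $\xi(\Omega)$.

By Eq. (4.1), $f(x_0)$ is an unshared node of the second pair. It is ordinary, because a reflection $\tilde\sigma\in\tilde\Gamma$ fixing it would make $f^{-1}\circ\tilde\sigma\circ f$ contradict (N). The same construction therefore applies to $f^{-1}$. It gives a function $G$ with $G(F(\xi))=\xi$ outside a countable set. Since $F$ is an open mapping, it is injective on all of $\xi(\Omega)$.

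An injective meromorphic function has no isolated essential singularity, and it remains injective when extended across an isolated point. We extend $F$ first across the images of the zeros of $g$, then across $\xi(Z)$, and finally across the one or two points of the sphere omitted by $\xi$. The result is an injective meromorphic function on the sphere. Hence *$F$ is a Möbius transformation.*

**(D) Pairs with three ordinary nodes**

Differentiating Eq. (4.8) gives

$$g=\frac{A(\xi)}{B(\xi)},\qquad A=\frac{\tilde B\circ F}{F'^2}.\tag{4.9}$$

Since $F$ is Möbius and $\deg\tilde B\le2$, the function $A$ is a polynomial of degree at most four.

Assume (b) and take unit weights. At an ordinary node, $\xi$ is a local coordinate and $B\ne0$. By Eq. (4.6), $A-B$ has a multiple zero at the corresponding value of $\xi$. Three such zeros force $A=B$. Thus $g=1$ and $f=\pm x+b$.

The same count shows that timing can be dispensed with for conformal mappings. Suppose that the three nodes all belong to $\psi_1$. Let a conformal $f$ map the oriented trajectories of each state onto those of its partner, at any speed. The ratio $\tilde u_j(f)/(f'u_j)$ is meromorphic and positive, so it is a constant $\lambda_j$. Counting the zeros of $A-\lambda_1B$ gives $g=\lambda_1$.

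Equation (4.2) with $j=1$ now gives $\tilde V\circ f=\lambda_1V+c$. With $j=2$ and $\lambda=\lambda_2/\lambda_1$, it gives

$$(\lambda-1)\left[u_2'+(\lambda+1)u_2^2\right]=\text{const}.\tag{4.10}$$

Suppose $\lambda\ne1$. Then $u_2$ has no pole of residue one, so it is entire. An entire solution of a Riccati equation with constant coefficients and nonzero quadratic term is constant, and this would make $V$ constant. Hence $\lambda_1=\lambda_2$.

*In this situation, preserving the shapes alone forces $f$ to be linear and $\tilde H$ to be a linear image of $\lambda_1H$, that is, of $H$ with a new unit of time.*

**(E) Rational pairs**

To work with only one node, we need to describe the pairs for which $u_1$ and $u_2$ are both rational. This description does not assume an ordinary node. By Eq. (2.3), $V$ is then a polynomial of degree $2k\geq2$, and $u_j\sim\rho_jx^k$ at infinity with $\rho_1=\pm\rho_2$.

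*Type I: $\rho_1=\rho_2$.* The term $SD$ dominates $D'$ in Eq. (2.4), so

$$D\sim Cx^{-k},\qquad C\neq0.\tag{4.11}$$

*Type II: $\rho_1=-\rho_2$.* Now $D\sim2\rho_2x^k$. If $k\ge2$, Eq. (2.4) gives $S\sim-k/x$. This is impossible, since all residues of the rational function $S$ are positive. Hence $k=1$.

Place the origin at the vertex of the quadratic potential. Each $\psi_j$ is a polynomial times a Gaussian, and the polynomial satisfies Hermite's equation. In the notation of Section 3,

$$\psi_1\propto H_n(z)e^{-z^2/2},\qquad \psi_2\propto H_l(\mathrm iz)e^{z^2/2},\tag{4.12}$$

where $H_n$ denotes the Hermite polynomial. The $n$ zeros of $\psi_1$ lie on the real $z$ axis. So do the $n+1$ zeros of $\psi_1'$, by Rolle's theorem and the decay at $z=\pm\infty$. Likewise, the zeros of $\psi_2$ and $\psi_2'$ lie on the imaginary $z$ axis. A Type II pair therefore has $\xi=x^2$, and only the origin can be a common node or a common equilibrium.

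**(F) Non-periodic potentials**

Assume (a) and take unit weights. Place any center at the origin, so that $\xi\in\{x,x^2\}$ and $\tilde\xi\in\{y,y^2\}$.

Suppose first that $F(\infty)$ is finite. By Eq. (4.8), $f$ is algebraic, and each branch at infinity has a Puiseux expansion

$$f=y_\infty+\beta x^{-q}+\cdots,\qquad \beta\ne0,\quad q>0.$$

Then $u_j=\tilde u_j(f)/f'$ is bounded by a power of $|x|$ for large $|x|$, so it is rational. Since $F^{-1}(\infty)$ is also finite, each conclusion about one pair applies to the other.

If the first pair had Type I, then $\tilde D(f)=f'D$ would be of order $x^{-q-1-k}$. The function $\tilde D$ would vanish at $y_\infty$ to the order $(q+1+k)/q>1$, whereas its zeros are simple. Both pairs therefore have Type II.

It follows that $\tilde u_j(f)=f'u_j=O(x^{-q})$. Hence $y_\infty$ is a common equilibrium, and $y_\infty=0$. This gives $F(\infty)=0$, and by symmetry $F(0)=\infty$. Thus $f=\text{const}/x$, which contradicts $f''(x_0)=0$.

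We conclude that $F(\xi)=\alpha\xi+\beta$ with $\alpha\ne0$. The mapping $f$ is then one of

$$\alpha x+\beta,\qquad \alpha x^2+\beta,\qquad (\alpha x+\beta)^{1/2},\qquad (\alpha x^2+\beta)^{1/2}.\tag{4.13}$$

The last three satisfy $f''=2\alpha$, $f^3f''=-\alpha^2/4$ and $f^3f''=\alpha\beta$, respectively. Equation (4.7) excludes the second and third, and forces $\beta=0$ in the fourth. Hence $f$ is linear, with $f'^2=1$.

Together with part (D), this shows that *under (a) or (b), every link with unit weights is $f=\pm x+b$.*

## 5. Continuous Mappings of Eigen-Trajectories

We now consider the homeomorphism $h$ of the theorem, defined on a domain $U$. The states $\tilde\psi_1,\tilde\psi_2$ are independent, since otherwise the two motions of $H$ would coincide. If $h$ reverses orientation, we replace $\tilde H$ by its mirror image and $h$ by $\bar h$. It remains to prove Eq. (2.6) when $h$ preserves orientation.

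Label the states so that $\psi_1$ has an ordinary node $x_0$, which need not lie in $U$. The ratio $r=u_2/u_1$ vanishes at $x_0$. It is not identically zero, because $V$ is not constant. Hence $r$ is not constant.

Remove from $U$ the nodes of the first pair and the preimages of the nodes of the second. Let $X_j$ be the real planar vector field defined by $v_j$, and let $U_0$ be the set where $X_1$ and $X_2$ are linearly independent. Apart from a discrete set, $U\setminus U_0$ consists of the analytic arcs $\operatorname{Im}r=0$.

**(A) Smoothness**

Let $\Phi_j^t$ be the flow of $X_j$. For $p\in U_0$, the point $\Phi_1^s\Phi_2^t(p)$ defines real-analytic coordinates $(s,t)$ near $p$. By hypothesis,

$$h\left(\Phi_1^s\Phi_2^t(p)\right)=\tilde\Phi_1^s\tilde\Phi_2^t\left(h(p)\right).\tag{5.1}$$

Thus $h$ is real-analytic on $U_0$. Since it is injective, its differential $dh$ is invertible on a dense open subset.

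**(B) Conformality**

Let $J$ denote multiplication by $\mathrm i$ on tangent vectors. Where $dh$ is invertible, put $\hat J=(dh)^{-1}J\,dh$. The flows of both systems are holomorphic. Hence $X_1$, $X_2$ and their bracket preserve both $J$ and $\hat J$.

Suppose that $\hat J\neq J$ on some disc. Orientation excludes $\hat J=-J$, so $J$ and $\hat J$ do not commute. Define real functions $\alpha,\beta$ and a field of linear operators $T$ by

$$[X_1,X_2]=\alpha X_1+\beta X_2,\qquad TY=(Y\alpha)X_1+(Y\beta)X_2.\tag{5.2}$$

For every vector field $Y$,

$$[\alpha X_1+\beta X_2,Y]=\alpha[X_1,Y]+\beta[X_2,Y]-TY.$$

A field $X$ preserves $J$ exactly when $[X,JY]=J[X,Y]$ for all $Y$. It follows that $T$ commutes with $J$, and in the same way with $\hat J$. An operator commuting with $J$ has the form $\tau I+\tau_1J$, and commutation with $\hat J$ forces $\tau_1=0$. Thus $T=\tau I$, that is,

$$X_1\alpha=X_2\beta=\tau,\qquad X_2\alpha=X_1\beta=0.\tag{5.3}$$

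Applying the bracket relation (5.2) to $\alpha$ and to $\beta$ gives $X_2\tau=-\alpha\tau$ and $X_1\tau=\beta\tau$. Applying it to $\tau$ then gives

$$-2\tau^2=X_1(-\alpha\tau)-X_2(\beta\tau)=\alpha X_1\tau+\beta X_2\tau=0.\tag{5.4}$$

Hence $\tau=0$, and $\alpha,\beta$ are constants.

In complex notation, the bracket relation is $v_1v_2'-v_2v_1'=\alpha v_1+\beta v_2$, or

$$v_1r'=\alpha+\beta r.\tag{5.5}$$

By analytic continuation this holds on the whole plane, and in particular near $x_0$. Put $\theta=\int_{x_0}^x dx/v_1$. Since $r(x_0)=0$, Eq. (5.5) gives $r=\alpha(e^{\beta\theta}-1)/\beta$, read as $r=\alpha\theta$ when $\beta=0$.

The function $\theta$ has a double zero at $x_0$. It is therefore invariant under a conformal involution $\iota\ne\mathrm{id}$ fixing $x_0$. Invariance of $\theta$ gives $u_1\circ\iota=\iota'u_1$. Invariance of $r$ then gives $u_2\circ\iota=\iota'u_2$. This contradicts (N).

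Thus $\hat J=J$ wherever it is defined. By continuity of $dh$, the mapping $h$ is holomorphic on $U_0$. Being injective, it is conformal there.

**(C) Linearity**

Near each point of $U_0$, the mapping $h$ is a link with unit weights. By Section 4, it is linear on each component of $U_0$. The linear mappings on the two sides of an arc of $U\setminus U_0$ agree along that arc, so they are equal. A discrete set does not disconnect $U$, and continuity gives $h=\pm x+b$ on all of $U$.

Equation (4.1) now gives $\tilde\psi_j\circ h\propto\psi_j$. Equation (4.2) with $g=1$ gives $\tilde V\circ h-\tilde E_j=V-E_j$. These identities extend to the plane. Restoring the masses yields Eq. (2.6), and undoing the mirror image yields Eq. (2.7). This completes the proof of the rigidity theorem.

## 6. Hermitian and PT-Symmetric Systems

In this section $V$ is a non-constant polynomial and $m=1$. The potential $\tilde V$ may be any non-periodic entire function.

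**(A) The complete list of exceptions**

Suppose that a pair has finitely many unshared nodes. Solutions of a Schrödinger equation with polynomial potential are entire functions of finite order [18]. The quotient $\psi_2/\psi_1$ then has finite order and finitely many zeros and poles. By Hadamard's factorization theorem, its logarithmic derivative $D$ is rational. By Eq. (2.4), $S$ is rational too, so the pair has Type I or Type II.

Now suppose that there is no ordinary node. Then the only possible unshared node is the center, which we place at the origin.

For Type I, $D$ vanishes at infinity and has at most one pole, which is simple with residue $\pm1$. Hence $D=\pm1/x$, and Eq. (2.4) gives $S=\pm\delta x+1/x$. The two logarithmic derivatives are $\rho x$ and $\rho x+1/x$ for some $\rho\ne0$, so both states are elementary.

For Type II, every nonzero node in Eq. (4.12) is ordinary. Hence $n,l\le1$, and again both states are elementary.

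Combining this with the theorem and with Section 3 gives an exact statement:

*A pair of states of a polynomial potential admits a mapping other than (2.6) and (2.7) if and only if the potential is quadratic and, after a translation, the pair is one of the six formed from Eq. (3.1).*

The argument also shows that a non-rational pair has infinitely many ordinary nodes. For such a pair, condition (b) holds and $\tilde V$ may even be periodic. The result on shapes in Section 4(D) applies as well. This covers every pair of every potential of odd degree.

**(B) Classification of polynomial systems**

Call two systems *dynamically equivalent* if some local homeomorphism carries the motions of some pair of states of one to those of the other. Let $V$ have degree $N\ge3$, so that there are no exceptional pairs. A translation and an energy shift bring it to the normal form

$$V=\sum_{k=1}^{N}\gamma_kx^k,\qquad \gamma_{N-1}=0.\tag{6.1}$$

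Between two normal forms with unit mass, Eqs. (2.6) and (2.7) force $b=c=0$, with $a=\pm1$ and $a=\pm\mathrm i$, respectively. Two normal forms are therefore dynamically equivalent exactly when, for one sign $\epsilon=\pm1$,

$$\tilde\gamma_k=\epsilon^k\gamma_k\ \text{ for all }k,\qquad\text{or}\qquad \tilde\gamma_k=-(\epsilon\mathrm i)^k\,\bar\gamma_k\ \text{ for all }k.\tag{6.2}$$

Consider systems with real mass whose potential is either real on the real axis or PT-symmetric, $V(-\bar x)=\overline{V(x)}$. For positive mass, their normal forms satisfy, respectively,

$$\gamma_k\in\mathbb R\ \text{ for all }k,\qquad\text{or}\qquad \gamma_k\in\mathrm i^k\,\mathbb R\ \text{ for all }k.\tag{6.3}$$

For negative mass, the two alternatives are interchanged. Their union is preserved by Eq. (6.2). Hence *a system is dynamically equivalent to a real or PT-symmetric one if and only if it satisfies Eq. (6.3).*

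These systems form a set of real dimension $N-1$ within a family of real dimension $2N-2$. A simple potential outside this set is $x^4+\mathrm ix^2$. The examples of [5] do not reveal the obstruction, because all of them are linear images of the real oscillator.

**(C) Hermitian bound states**

Let $\tilde H$ be a confining Hermitian system. This means that $\tilde m>0$ and that $\tilde V$ is real on the real axis and tends to $+\infty$ at both ends. The preimage of the real axis is a horizontal line under Eq. (2.6) and a vertical line under Eq. (2.7).

For $N\geq3$, the theorem therefore gives the following criterion. *A pair can be carried to two bound states of a confining Hermitian system if and only if there is a horizontal or vertical line on which:*

1. *$\operatorname{Im}V$ is constant;*
2. *$\operatorname{Re}V$ tends at both ends to $+\infty$ if the line is horizontal, or to $-\infty$ if it is vertical;*
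3. *both states are square-integrable.*

For sufficiency, map the line to the real axis by Eq. (2.6) or Eq. (2.7), and choose $c$ to cancel the imaginary part of the potential.

The potential $\mathrm ix^3$ has a real spectrum [19]. On a line where its imaginary part is constant, its real part is a cubic polynomial and violates condition 2. No two of its eigenstates can be carried to such bound states.

The PT-symmetric $-x^4$ oscillator is isospectral to a confining Hermitian quartic oscillator [10,11]. Horizontal lines violate condition 2, and the only vertical line satisfying condition 1 is the imaginary axis. The eigenfunctions decay in the Stokes sectors centered on $\arg x=-\pi/6$ and $\arg x=-5\pi/6$. A nonzero solution that decays in one Stokes sector grows exponentially in the adjacent ones [18, §7.4]. The eigenfunctions therefore grow along the negative imaginary axis and violate condition 3. This system shares its whole spectrum with a Hermitian partner, but it shares the motions of no two eigenstates with that partner, even locally.

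## 7. Conclusions

The motions in two states, known on any small domain and only up to a homeomorphism, determine a polynomial Hamiltonian up to a linear mapping, a mirror image and an energy shift. The number two cannot be reduced, and the six pairs of elementary oscillator states are the only exceptions. The sufficient condition of [5] thus becomes necessary once mirror images are included.

The same rigidity holds for non-periodic entire potentials with one ordinary node, and for arbitrary non-constant entire potentials with three inequivalent ordinary nodes. Periodic potentials with fewer such nodes, and systems in higher dimensions, are not settled here.

The resulting classification shows that complex coordinates do not in general remove the difference between Hermitian, PT-symmetric and non-PT-symmetric systems. Complex eigen-trajectories can separate systems that have identical spectra.
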